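# The exact complexity of minimal witnesses for probabilistic timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jantsch, Funke and Baier gave algorithms for three kinds of minimal witnesses in probabilistic timed automata. They also proved that comparing witnesses by volume is PP-hard under Turing reductions. We prove that volume comparison is PP-complete under many-one reductions, even when all clock constants are 0 or 1. We remove the exponential overhead from their algorithm for invariant-minimal witnesses, and show that the exponents of the other two algorithms are optimal under ETH and SETH. The volume theorem rests on an exact encoding of GapP functions by linear extensions of posets. This encoding also shows that deciding whether two posets have equally many linear extensions is C₌P-complete, even for height two.

## 1. Introduction

### Setting

We use the definitions of [1]. A *zone* is a set of nonnegative clock valuations defined by strict or weak integer bounds on clocks and clock differences. A probabilistic timed automaton (PTA) $T$ has locations $\mathrm{Loc}$, clocks $C$, and an invariant zone $\mathrm{inv}(l)$ at each location. A transition has a guard and a distribution over pairs (reset set, target). There are two sinks, goal and fail, and a move that violates the target's invariant leads to fail. Schedulers are time-divergent and are assumed to reach a sink almost surely.

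A *subsystem* may delete locations and transitions, shrink invariants and guards, and redirect branches to fail. We leave the two sinks unchanged. A subsystem is *strong* if, at each retained location:

- every transition is kept, with its guard intersected with the new invariant; and
- the new invariant is closed under delays within the old one.

Fix $\lambda>0$. A *witness* for $\Pr^{\max}(\Diamond\,\mathrm{goal})\ge\lambda$ is a subsystem satisfying this bound. A witness for $\Pr^{\min}(\Diamond\,\mathrm{goal})\ge\lambda$ is a strong subsystem satisfying that bound. Witnesses are compared in three ways:

- **loc:** by the number of locations;
- **inv:** by inclusion of location sets and invariants;
- **vol:** by the sum of the volumes of the invariants.

When computing minimal witnesses, all clocks are bounded by an integer $K\ge1$, and $\mathcal M$ denotes the region MDP. The notation $\mathrm{poly}(|\mathcal M|)$ includes polynomial factors in the input length.

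### Previous results

The following are, to my knowledge, the best known bounds [1, Propositions 4.5, 4.7, 4.9 and Theorem 4.11]. Put $X=|\mathrm{Loc}|\,|C|^2\log(4K+1)$.

| Problem | Known from [1] | This paper |
|---|---|---|
| Compare volumes | PP-hard under Turing reductions, using binary constants | PP-complete under many-one reductions, using constants 0, 1 |
| inv-minimal witness | $2^{O(X)}\mathrm{poly}(\lvert\mathcal M\rvert)$ | $\mathrm{poly}(\lvert\mathcal M\rvert)$ |
| vol-minimal witness | $2^{O(X)}\mathrm{poly}(\lvert\mathcal M\rvert)$ | exponent $o(X)$ impossible under ETH |
| loc-minimal witness | $2^{\lvert\mathrm{Loc}\rvert}\mathrm{poly}(\lvert\mathcal M\rvert)$ | base 2 optimal under SETH |

Zone volumes are tied to the number $e(P)$ of linear extensions of a poset $P$. The order polytope
$$O(P)=\{\xi\in[0,1]^P:\xi_u\le\xi_v\text{ whenever }u<v\}$$
is a zone of volume $e(P)/|P|!$ [8].

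Computing $e(P)$ is #P-complete under Turing reductions [2], even for height two [3, 4]. Such reductions do not give many-one hardness of comparison or equality. Curticapean [7, §1.2] proved C₌P-completeness of equality for numbers of perfect matchings, and recorded the case of linear extensions as a question open since 2010. Chan and Pak [5, Theorem 1.4] showed that deciding $e(P)=e(Q)$ is not in the polynomial hierarchy PH unless PH collapses. They left even this weaker statement open for height two.

### New results

Completeness always refers to polynomial-time many-one reductions.

**Theorem 1.** Given subsystems $T_1,T_2$ of a PTA and a rational $r$:

(a) deciding $\mathrm{vol}(T_1)\le\mathrm{vol}(T_2)$ is PP-complete, and so is deciding $\mathrm{vol}(T_1)\le r$;

(b) the two corresponding equality problems are C₌P-complete.

Membership holds for arbitrary binary constants. Hardness holds for witnesses in PTAs with five locations and all clock constants in $\{0,1\}$.

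**Theorem 2.**

(a) For both $\Pr^{\min}$ and $\Pr^{\max}$, an inv-minimal witness, if one exists, can be computed in time $\mathrm{poly}(|\mathcal M|)$ by solving $O(X)$ linear programs.

(b) Under the Exponential Time Hypothesis (ETH), vol-minimal witnesses for $\Pr^{\min}$ cannot be computed in time $2^{o(X)}\mathrm{poly}(|\mathcal M|)$. For every fixed integer $q\ge0$, this holds even when $|\mathrm{Loc}|=|C|^q+9$ and $K=|C|^{\Theta(1)}$.

(c) Under the Strong Exponential Time Hypothesis (SETH), loc-minimal witnesses for $\Pr^{\min}$ cannot be computed in time $(2-\varepsilon)^{|\mathrm{Loc}|}\mathrm{poly}(|\mathcal M|)$ for any $\varepsilon>0$.

Recall that GapP consists of the differences of #P functions. The classes PP and C₌P consist of the languages $\{z:f(z)\le0\}$ and $\{z:f(z)=0\}$, respectively, with $f\in\mathrm{GapP}$ [9]. The main technical result is the following.

**Theorem 3.** Let $f\in\mathrm{GapP}$. From an input $z$ one can compute in polynomial time:

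(a) a height-two poset $R$ with minimal elements $a,b$ such that $e(R-a)-e(R-b)=\kappa f(z)$;

(b) a poset $P$ and an integer $k$ such that $e(P)-k=\kappa' f(z)$.

Here $\kappa,\kappa'$ are positive numbers that depend on $z$.

In particular, deciding $e(P)\le e(Q)$ is PP-complete and deciding $e(P)=e(Q)$ is C₌P-complete, even for height two. This answers the questions in [5] and [7]. Deciding $e(P)\le k$ and deciding $e(P)=k$ are likewise complete, with no claim about height. Section 6 gives an application to Stanley's inequality.

## 2. Proof of Theorem 3

We encode each bit by the relative order of two twin elements. A linear extension then splits into a word, which ignores the distinction between twins, and an assignment to the bits. For each word, summing over assignments cancels all but one Fourier coefficient of a certain weight function. That coefficient is nonnegative, and it is multiplied by a positive multiple of $f(z)$.

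The parity cancellation is in the spirit of Cai, Fürer and Immerman [11]. Expressing a signed count as a difference of two unweighted counts follows the strategy of [7].

### 2.1 Cubic polynomials

For a polynomial $p$ over $\mathbb F_2$, let $\mathrm{gap}(p)=\sum_x(-1)^{p(x)}$. The next lemma is standard (cf. [12]).

**Lemma 4.** From $z$ one can compute a polynomial
$$p(x_1,\dots,x_n)=\sum_{t=1}^m x_{i(3t-2)}\,x_{i(3t-1)}\,x_{i(3t)},\qquad m\ge1,$$
such that $\mathrm{gap}(p)$ is a positive multiple of $f(z)$. Indices may repeat.

*Proof.* Write $f(z)$ as a sum, over strings of polynomial length, of polynomial-time computable terms in $\{0,\pm1\}$. Twice such a term is a sum of two signs. We can therefore build a NAND circuit, with an output gate $o$, for which $\sum(-1)^o=2f(z)$, the sum being over all inputs.

For each gate $g$, with inputs $g',g''$, introduce variables $g$ and $\ell_g$. Put
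$$p=o+\sum_g\ell_g(g+1+g'g'').$$
Summing $(-1)^p$ over $\ell_g$ gives a factor 2 if the gate equation holds, and 0 otherwise. So $\mathrm{gap}(p)$ is $f(z)$ times a power of 2. Every monomial has degree between one and three. Pad it to degree three by repeating a variable. ∎

### 2.2 Bits and checks

Put $J=3m$. We use the following set $U$ of bits, each with an interval in $[J]=\{1,\dots,J\}$.

| Bits | Interval |
|---|---|
| $x_i$, for $i\in[n]$ | $[J]$ |
| $r_{j,i}$, for $j\in[J]$, $i\in[n]$ | $\{j\}$ |
| $s_j$, for $j\in[J]$ | $\{j-1,j\}\cap[J]$ |
| $u_t,u'_t,v_t,v'_t$, for $t\in[m]$ | $\{3t-2,3t-1,3t\}$ |

The bits in the last two rows are *control bits*. Each $j$ lies in the intervals of at most six of them. Set $s_{J+1}=0$ and
$$h_{3t-2}=u'_t(u_t+x_{i(3t-2)}),\qquad h_{3t-1}=v'_t(v_t+x_{i(3t-1)}),\qquad h_{3t}=u_tv_tx_{i(3t)}.$$

The *checks* are the elements of $\Gamma=[J]\times[n]$. The *scope* of $(j,i)$ consists of $x_i$, $r_{j,i}$ and the control bits whose interval contains $j$. It has at most eight bits. Define a function of these bits by
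$$y_{j,i}=\begin{cases}(-1)^{s_j+s_{j+1}+h_j}&\text{if }i=i(j),\\ (-1)^{r_{j,i}}&\text{otherwise.}\end{cases}$$
Let $\Gamma^*=\{(j,i(j)):j\in[J]\}$. For $G\subseteq\Gamma$, write $y_G=\prod_{\gamma\in G}y_\gamma$.

**Lemma 5.** For a uniformly random assignment to $U$:

(i) $\mathbb E[y_G]=0$ for every $G\ne\emptyset$;

(ii) $\mathbb E[(-1)^{s_1}y_G]$ equals $2^{-n-2m}\mathrm{gap}(p)$ if $G=\Gamma^*$, and equals $0$ otherwise.

*Proof.* If $G$ contains some $(j,i)\notin\Gamma^*$, averaging over $r_{j,i}$ makes both expectations zero. Otherwise, identify $G$ with a subset of $[J]$.

For (i), let $j=\min G$. Then $s_j$ occurs exactly once in the exponent, so the expectation is zero.

For (ii), the expectation is zero unless every $s_j$ cancels. Cancelling $s_1$ requires $1\in G$. Cancelling $s_{j+1}$, for $j<J$, requires $j\in G\Leftrightarrow j+1\in G$. Hence $G=\Gamma^*$, and the exponent is $\sum_jh_j$.

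Averaging over $u'_t,v'_t$ forces $u_t=x_{i(3t-2)}$ and $v_t=x_{i(3t-1)}$. Thus the four bits with index $t$ contribute $1/4$ times the sign of the $t$-th monomial of $p$. Averaging over $x$ finishes the proof. ∎

### 2.3 The poset

We use one of two orders $\prec$ on $U$:

- the *trivial order*, which has no relations;
- the *interval order*, in which $\beta\prec\beta'$ if the interval of $\beta$ ends strictly before that of $\beta'$ starts.

The *core* is $V=U\times\{0,1\}$, with $(\beta,\epsilon)<(\beta',\epsilon')$ exactly when $\beta\prec\beta'$. Call $(\beta,0)$ and $(\beta,1)$ the *twins* of $\beta$. Put $N=|V|$, $a=(s_1,0)$ and $b=(s_1,1)$.

A check $\gamma$ is *open at* $A\subseteq V$ if $A$ contains exactly one twin $(\beta,\sigma_\beta)$ of each bit $\beta$ in its scope. In that case put $g_\gamma(A)=y_\gamma(\sigma)$. Otherwise put $g_\gamma(A)=0$. Let $g=\sum_\gamma g_\gamma$, so that $g(\emptyset)=g(V)=0$.

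Each $g_\gamma$ depends on the membership of at most 16 elements. Möbius inversion therefore gives integers $c_S$, computable in polynomial time, with
$$g(A)=\sum_{S\subseteq A,\ 1\le|S|\le16}c_S,\qquad |c_S|\le\mu:=2^{16}|\Gamma|.$$

**Construction of $R$.** Start with the core. For every $S\subseteq V$ with $1\le|S|\le16$, add $\mu+c_S$ new maximal elements, each above all of $S$. Take the transitive closure.

Define
$$W_k=N-k+\mu\sum_{s=1}^{16}\left[\binom Ns-\binom ks\right].$$
Since $g(V)=0$, the poset $R$ has $D:=W_0$ elements, a polynomial number. Also $W_k>|\Gamma|$ for all $k<N$.

The next lemma is an instance of the hook-length formula for forests, which is also used in [4].

**Lemma 6.** Fix a linear extension of the core, and let $A_k$ be the set of its first $k$ elements. The number of linear extensions of $R$ that induce it is
$$D!\prod_{k=0}^{N-1}\frac1{W_k-g(A_k)}.$$

*Proof.* This number is $D!$ times the volume of the part of $O(R)$ in which the core coordinates have the given order. Write these coordinates as $1-t_1<\dots<1-t_N$. A new element added for $S$ ranges over an interval of length $t_j$, where $j$ is the position of the last element of $S$. Let $d_j$ be the number of new elements with this value of $j$. Integrating $t_N,t_{N-1},\dots,t_1$ in turn gives the volume
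$$\int_{1>t_1>\dots>t_N>0}\prod_jt_j^{d_j}\,dt=\prod_{k=0}^{N-1}\Big(\sum_{j>k}(d_j+1)\Big)^{-1}.$$
Finally,
$$\sum_{j>k}(d_j+1)=N-k+\sum_{S\not\subseteq A_k,\ |S|\le16}(\mu+c_S)=W_k-g(A_k).\qquad∎$$

### 2.4 Cancellation

A *word* is a sequence $\omega$ containing each bit of $U$ twice, such that both occurrences of $\beta$ precede both occurrences of $\beta'$ whenever $\beta\prec\beta'$. Linear extensions of the core correspond bijectively to pairs $(\omega,\sigma)$. Here $\sigma\in\{0,1\}^U$ is arbitrary, and $(\beta,\sigma_\beta)$ is the earlier twin of $\beta$.

The set $\Gamma_k(\omega)$ of checks open at $A_k$ depends only on $\omega$, and
$$g(A_k)=\sum_{\gamma\in\Gamma_k(\omega)}y_\gamma(\sigma).$$
For $\eta\in\{\pm1\}^\Gamma$, define $F_\omega$ and its Fourier coefficients by
$$F_\omega(\eta)=\prod_{k=0}^{N-1}\Big(W_k-\sum_{\gamma\in\Gamma_k(\omega)}\eta_\gamma\Big)^{-1}=\sum_{G\subseteq\Gamma}\widehat F_\omega(G)\prod_{\gamma\in G}\eta_\gamma.$$
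The function $F_\omega$ depends on the scopes, but not on the functions $y_\gamma$.

By Lemma 6, the pair $(\omega,\sigma)$ accounts for $D!\,F_\omega(y(\sigma))$ linear extensions of $R$. Among the linear extensions with word $\omega$, let $e^+_\omega$ count those with $a$ before $b$, that is, with $\sigma_{s_1}=0$. Let $e^-_\omega$ count the others. Summing over $\sigma$ and applying Lemma 5 gives
$$e_\omega^++e_\omega^-=D!\,2^{|U|}\,\widehat F_\omega(\emptyset),\tag{1}$$
$$e_\omega^+-e_\omega^-=D!\,2^{|U|-n-2m}\,\widehat F_\omega(\Gamma^*)\,\mathrm{gap}(p).\tag{2}$$

**Lemma 7.** Every word satisfies $\widehat F_\omega(\Gamma^*)\ge0$. For either order on $U$, the inequality is strict for some word beginning with $s_1$.

*Proof.* Since $W_k>|\Gamma|$, the $k$-th factor of $F_\omega$ equals the absolutely convergent series
$$\sum_{h\ge0}W_k^{-h-1}\Big(\sum_{\gamma\in\Gamma_k(\omega)}\eta_\gamma\Big)^h.$$
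All its coefficients are nonnegative. Multiplying the series and substituting $\eta_\gamma^2=1$ preserves nonnegativity.

Every monomial in the variables indexed by $\Gamma_k(\omega)$ has a positive coefficient in the $k$-th factor. So $\widehat F_\omega(\Gamma^*)>0$ whenever every check is open at some $A_k$: take each $\eta_\gamma$, $\gamma\in\Gamma^*$, from one factor in which $\gamma$ is open.

To construct such a word, perform the following for $j=1,\dots,J$. First write the bits whose interval starts at $j$. Then write those whose interval ends at $j$. The result respects both orders, and we may begin it with $s_1$. All checks $(j,i)$ are open between the two halves of step $j$. ∎

### 2.5 Proof of part (a)

Use the trivial order. Then $R$ has height two, and its minimal elements are the core elements. A linear extension begins with $a$ exactly when its word begins with $s_1$ and $a$ precedes $b$. The symmetric statement holds for $b$. Hence
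$$e(R-a)-e(R-b)=\sum_{\omega\text{ beginning with }s_1}(e_\omega^+-e_\omega^-).$$
By (2) and Lemmas 4 and 7, this is a positive multiple of $f(z)$. ∎

### 2.6 Proof of part (b)

Use the interval order, and obtain $P$ from $R$ by adding the relation $a<b$. Then
$$e(P)-\tfrac12e(R)=\tfrac12\sum_\omega(e_\omega^+-e_\omega^-),$$
which is again a positive multiple of $f(z)$. It remains to show that $e(R)/2$ is an integer computable in polynomial time.

Construct $R^0$ in the same way as $R$, with the same scopes, but with $y^0_{j,i}=(-1)^{r_{j,i}}$ for *every* check. Let $g^0$ be the corresponding set function. Lemma 5(i) holds for $y^0$, and $D$ and $F_\omega$ are unchanged. Thus (1) gives
$$e(R)=e(R^0).$$
Exchanging $a$ and $b$ preserves $g^0$ and the core order, so this number is even by Lemma 6.

For order ideals $A$ of the core, define $\Phi(V)=1$ and
$$\Phi(A)=\frac1{W_{|A|}-g^0(A)}\sum_{\substack{v\notin A\\A\cup\{v\}\text{ an ideal}}}\Phi(A\cup\{v\}).$$
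Lemma 6 gives $e(R^0)=D!\,\Phi(\emptyset)$.

The symmetric group $S_n$ acts on the core by permuting the index $i$ in $x_i$ and in all $r_{j,i}$ simultaneously. This action preserves the core order and $g^0$, and hence preserves $\Phi$. We show that there are only polynomially many orbits of ideals.

For an ideal $A\ne V$, let $j$ be the least right endpoint among the bits that have a twin outside $A$. Bits whose interval ends before $j$ have both twins in $A$. Bits whose interval starts after $j$ have no twin in $A$, because their twins lie above a missing element. The orbit of $A$ is therefore determined by:

- the value of $j$;
- the intersection of $A$ with the twins of the at most six control bits whose interval contains $j$;
- the number of indices $i$ of each of 16 types, where the type records which of the four twins of $x_i$ and $r_{j,i}$ lie in $A$.

Including $V$, there are at most $1+J\,4^6(n+1)^{16}$ such descriptions. Each is computable from $A$ in polynomial time. Evaluate the recursion, storing one value per description.

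All factors $W_{|A|}-g^0(A)$ are integers between $1$ and $D$. Thus each $\Phi(A)$ is at most $N!$ and has denominator dividing $(D!)^N$. All numbers have polynomial bit length, so the computation takes polynomial time. ∎

## 3. Proof of Theorem 1

**Membership.** Let $d$ be the number of clocks. A zone with empty interior has volume zero. An unbounded zone with nonempty interior has infinite volume, by convexity. Linear programming detects both cases, so we may assume that all zones are bounded. Their coordinates are then bounded by the sum of the absolute values of the input constants.

For $w\in\mathbb Z_{\ge0}^d$ and $\pi\in S_d$, consider the simplex
$$w+\{\xi:0<\xi_{\pi(1)}<\dots<\xi_{\pi(d)}<1\}.$$
These simplices have volume $1/d!$ and partition the orthant up to a null set. Each lies inside a given zone or is disjoint from it, and testing its barycentre decides which. Hence $d!\,\mathrm{vol}(T_i)$ is a #P function. After clearing denominators, each comparison tests the sign or the vanishing of a GapP function.

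**Hardness.** Let $P_1,P_2$ be posets on $d\ge2$ elements. Build a PTA with $d$ clocks and locations $l_0,l_1,l_2$, goal and fail. For $i=1,2$, the invariant of $l_i$ is $O(P_i)$. The other three locations have the invariant $c_1=\dots=c_d\le1$, which has volume zero.

Each location has one transition, whose guard is its invariant and which resets all clocks. From the initial location $l_0$ it leads to $l_1$ or $l_2$, each with probability $1/2$. From $l_1$ and $l_2$ it leads to goal. The sinks loop.

Obtain $T_i$ by deleting $l_{3-i}$ and redirecting that branch to fail. This is a strong subsystem and a witness for $\lambda=1/2$, for both $\Pr^{\min}$ and $\Pr^{\max}$. Its volume is $e(P_i)/d!$.

For comparison of two subsystems, take $P_1=R-a$ and $P_2=R-b$ from Theorem 3(a). For comparison with a rational, take $P_1=P_2=P$ and $r=k/d!$ from Theorem 3(b). In both cases the difference is a positive multiple of $f(z)$. ∎

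## 4. Proof of Theorem 2(a)

A *Farkas certificate* for the threshold $\lambda$ is a nonnegative solution of an explicit system of linear inequalities of size $\mathrm{poly}(|\mathcal M|)$. Its variables are indexed by states, or state-action pairs, of $\mathcal M$ [1, §2]. Call a set $Y$ of non-sink states *feasible* if some certificate is supported on $Y$. Feasibility is decided by one linear program and is preserved under taking supersets.

We use the following two results from [1]. They are needed only in this section. Write $\uparrow\! Z$ for the closure of $Z$ under delays.

- **(F1)** [1, Theorem 3.3] The regions inside the invariants of a witness form a feasible set.
- **(F2)** [1, Definition 3.9 and Proposition 3.11] A feasible set $Y$ yields a witness $T_Y$ whose non-sink locations are those occurring in $Y$. Let $H_l$ be the smallest zone containing the regions of $Y$ at $l$. The invariant of $T_Y$ at $l$ is $H_l$ for $\Pr^{\max}$, and $\mathrm{inv}(l)\cap\uparrow\! H_l$ for $\Pr^{\min}$.

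The construction in (F2) takes time $\mathrm{poly}(|\mathcal M|)$. We also use a standard fact: for a nonempty zone $Z$, one obtains $\uparrow\! Z$ from the tightest bounds of $Z$ by dropping the upper bounds on single clocks.

Let $c_0$ be a clock with constant value zero. A *bound vector* $\mathbf b$ specifies, for every non-sink location and every ordered pair $c\ne c'$ in $C\cup\{c_0\}$, a constraint $c-c'<k$ or $c-c'\le k$ with $-K\le k\le K$. For $\Pr^{\min}$, omit the pairs with $c'=c_0$. Each coordinate ranges over a chain of $4K+2$ constraints, with stronger constraints smaller. The least constraint is unsatisfiable in $[0,K]^C$.

Let $Z_l(\mathbf b)$ be $\mathrm{inv}(l)$ intersected with the constraints at $l$. Let $Y(\mathbf b)$ be the set of regions inside these zones. Call $\mathbf b$ feasible if $Y(\mathbf b)$ is feasible. This property is monotone in $\mathbf b$.

**Algorithm.** Start with the greatest vector. If it is infeasible, there is no witness, by (F1). Otherwise process each coordinate once, lowering it by binary search to the least value that keeps the vector feasible. For the final vector $\mathbf b$, output $T^*=T_{Y(\mathbf b)}$. This solves $O(X)$ linear programs.

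**Correctness.** The final $\mathbf b$ is a minimal feasible vector. Indeed, suppose a feasible $\mathbf b'\le\mathbf b$ were smaller in some coordinate. By monotonicity, that coordinate could have been lowered further when it was processed.

By (F2), $T^*$ is a witness whose invariant at $l$ lies in $Z_l(\mathbf b)$. For $\Pr^{\min}$, this uses that $Z_l(\mathbf b)$ is closed under delays within $\mathrm{inv}(l)$.

Let $T'\le_{\mathrm{inv}}T^*$ be a witness. Let $\mathbf b'$ list the tightest bounds of its invariants, using the least constraints at absent locations and empty invariants. Then $\mathbf b'\le\mathbf b$, and $Z_l(\mathbf b')$ is exactly the invariant of $T'$ at $l$, or is empty if $l$ is absent. For $\Pr^{\min}$, this uses that $T'$ is strong.

By (F1), $\mathbf b'$ is feasible, so $\mathbf b'=\mathbf b$. Every non-sink location $l$ of $T^*$ has $Z_l(\mathbf b)\ne\emptyset$. It therefore belongs to $T'$, with invariant $Z_l(\mathbf b)$. Hence $T^*\le_{\mathrm{inv}}T'$. ∎

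## 5. The lower bounds

### 5.1 Proof of Theorem 2(c)

Cygan et al. [10] proved the following under SETH. For every $\varepsilon>0$ there is a $k$ such that minimum hitting set, for sets of size at most $k$ in an $n$-element universe, cannot be solved in time $O((2-\varepsilon)^n)$.

Given such a family of nonempty sets, use one clock $c$, with invariant $c\le1$ everywhere. All transitions are always enabled and reset $c$. For each element, create a location that leads to goal. For each set, give the initial location a transition distributed uniformly over its elements. Put $\lambda=1/k$.

The element locations of any witness form a hitting set, since a scheduler could otherwise choose a missed set. Conversely, keeping the locations of a hitting set gives a witness. Since $|\mathrm{Loc}|=n+3$ and $|\mathcal M|=n^{O(k)}$, the claim follows. ∎

### 5.2 Proof of Theorem 2(b)

Let $\varphi$ be a 3-CNF formula with $\nu$ variables and no repeated clauses. ETH implies that satisfiability cannot be decided in time $2^{o(\nu)}$.

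Choose the least $n\ge3$ with $n^q\binom n2\lfloor\log_2n\rfloor\ge\nu$, and put $B=2^{\lfloor\log_2n\rfloor}$. We use $n$ clocks and $n^q$ *main locations*. Let $E$ be the set of triples $e=(l,c,c')$, where $l$ is a main location and $c\ne c'$ are clocks. Write $\bar e=(l,c',c)$.

**Step 1: a monotone formula.** Split the variables of $\varphi$ into blocks of $\log_2B$ bits, adding dummy variables so that there is one block for each pair $\{e,\bar e\}$. Designate one member $e$ of each pair. Impose the following clauses on a vector $\alpha\in\{0,\dots,B\}^E$.

1. For every $e\in E$, the clause $\alpha_e\ge0$.
2. For every pair and every $0\le\theta<B$, the clause $(\alpha_e\ge\theta+1)\vee(\alpha_{\bar e}\ge B-1-\theta)$.
3. For every clause of $\varphi$ and every falsifying assignment to its at most three blocks, the disjunction over these blocks of $(\alpha_e\ge\theta+1)\vee(\alpha_{\bar e}\ge B-\theta)$. Here $\theta$ is the value assigned to the block.

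The second group says that $\alpha_e+\alpha_{\bar e}\ge B-1$. When equality holds, the two literals for a block in the third group say that $\alpha_e\ne\theta$. Therefore $\varphi$ is satisfiable exactly when the minimum of $\sum_e\alpha_e$ over all solutions is $(B-1)|E|/2$. The all-$B$ vector is always a solution.

Repeat literals so that each clause has exactly six, and number the clauses $1,\dots,\tau$. Then $\tau=n^{O(1)}$. Put
$$H=4|E|B^2,\qquad K=2(|E|^2H^3+\tau).$$
In particular, $B\le H$ and $H+\tau\le K/2$.

**Step 2: the PTA.** Add an initial location $l_0$, locations $w_1,\dots,w_6$, and the two sinks. The invariant of $l_0$ is the diagonal of the cube $[0,K]^n$. All other invariants are the whole cube. The sinks have loops that reset all clocks. The remaining transitions are as follows.

- *Escape.* Every non-sink location has an always enabled transition to goal.
- *Corner.* For each clock $c$ and each $k\in[6]$, at time $K$ the location $l_0$ can reset all clocks except $c$ and move to $w_k$.
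- *Clause $t$.* At time $K/2+t$, the location $l_0$ can choose $k\in[6]$ uniformly at random. If the $k$-th literal of clause $t$ is $\alpha_{(l,c,c')}\ge\theta$, it resets all clocks except $c$ and moves to $w_k$.
- *Test $(t,k)$.* For the same literal, $w_k$ has a transition with guard $c=K-H+\theta\ \wedge\ c-c'=K/2+t$. It resets $c'$ and moves to $l$.

After a corner transition, clock differences are $0$ or $\pm K$, so no test can become enabled. After branch $k$ of clause $t$, only test $(t,k)$ can become enabled, and it does so after a delay. It leads to the *test point*
$$c=K-H+\theta,\qquad c'=0,\qquad\text{all other clocks}=K/2-H+\theta-t.$$
At this point, every difference other than $c-c'$ is at most $K/2+\tau\le K-H$.

For a vector $\alpha$, define
$$Z_l(\alpha)=[0,K]^n\cap\bigcap_{c\ne c'}\{c-c'\le K-H+\alpha_{(l,c,c')}\}.$$
A test point at $l$ lies in $Z_l(\alpha)$ exactly when $\alpha$ satisfies its literal.

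**Step 3: witnesses and solutions.** Put $\lambda=1/6$. For a solution $\alpha$, shrink each main invariant to $Z_l(\alpha)$, and intersect all guards with the invariants. This gives a strong subsystem $T_\alpha$. Every clause has a true literal, so every time-divergent scheduler reaches goal with probability at least $1/6$. Thus $T_\alpha$ is a witness.

Conversely, let $T'$ be any witness. Since it is strong, a scheduler can use all the delays and transitions above at its retained states. The corner transitions force the invariant of each $w_k$ to contain $K$ times each unit vector. The smallest zone containing these points is the whole cube.

For every clause, some test point must lie in the invariant of its target in $T'$. Otherwise, choosing that clause and then its test reaches goal with probability zero.

Let $\alpha_e$ be the largest $\theta$ for which some occurrence of the literal $\alpha_e\ge\theta$ has its test point in $T'$. It exists because of the first group of clauses. Then $\alpha$ is a solution, computable from $T'$ in polynomial time.

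For every $e=(l,c,c')$, the invariant of $l$ in $T'$ contains a point with $c'=0$ and $c-c'=K-H+\alpha_e$. Its lower bounds on clocks are therefore trivial, and its difference bounds are no stronger than those of $Z_l(\alpha)$. Being closed under delays in the cube, it contains $Z_l(\alpha)$. Hence
$$\mathrm{vol}(T')\ge\mathrm{vol}(T_\alpha).$$
So a vol-minimal witness yields a solution that minimises $\mathrm{vol}(T_\alpha)$.

**Step 4: volumes.** The constraint indexed by $e$ removes from its cube a piece of volume $K^{n-2}(H-\alpha_e)^2/2$. The pieces for $e$ and $\bar e$ are disjoint. Any other two pieces of the same cube confine at least three clocks to intervals of length $H$. Their intersection thus has volume at most $H^3K^{n-3}$. The Bonferroni inequalities give
$$\mathrm{vol}(T_\alpha)=\text{const}+K^{n-2}\Big(H\sum_e\alpha_e-\tfrac12\sum_e\alpha_e^2+\rho(\alpha)\Big),\qquad 0\le\rho(\alpha)\le\frac{|E|^2H^3}K\le1.$$
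The last two terms in parentheses sum to a number in $[-H/8,1]$, an interval of length less than $H$. Consequently, a solution of minimum volume also minimises $\sum_e\alpha_e$. A vol-minimal witness therefore decides whether $\varphi$ is satisfiable.

Finally, $|\mathrm{Loc}|=n^q+9$ and $K=n^{\Theta(1)}$, so $X=\Theta(n^{q+2}\log n)=\Theta(\nu)$. There are at most $n!\,2^n(2K+2)^n$ regions per location [13], so $|\mathcal M|=2^{O(n\log n)}=2^{o(\nu)}$. An algorithm running in time $2^{o(X)}\mathrm{poly}(|\mathcal M|)$ would contradict ETH. ∎

## 6. Application: equality in Stanley's inequality

Prescribe the positions of $k$ elements of a poset. Let $N(i)$ count the linear extensions that respect these positions and place a further element $x$ at position $i$. Stanley's inequality states that $N(i)^2\ge N(i-1)N(i+1)$.

Deciding equality is in P for $k=0$ (Shenfeld and van Handel) and for $k=1$ (Chan and Pak). For $k\ge2$, Chan and Pak showed that it is not in PH unless PH collapses. See [6, §1.3] for all three results. Combining Theorem 3 with a variant of their gadgets completes the classification.

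**Corollary 8.** For every fixed $k\ge2$, deciding equality in Stanley's inequality is C₌P-complete.

*Proof.* The difference of the two sides is a GapP function, which gives membership. For hardness it suffices to treat $k=2$, since further prescribed elements can be added as a chain on top.

Take $R,a,b$ from Theorem 3(a), and let $d=|R|$. Let $R^-$ be a copy of the dual of $R$, and let $R^+$ be a disjoint copy of $R$. Regard $a$ as a maximal element of $R^-$ and $b$ as a minimal element of $R^+$. Add elements $w,x,y,z_1,z_2$, with the relations generated by
$$R^--a<\{w,z_1\},\qquad\{w,z_2\}<R^+-b,\qquad z_1<\{x,y\}<z_2,\qquad a<x<b.$$
Prescribe position $d+1$ for $z_1$ and position $d+5$ for $z_2$.

Each of the three blocks separated by $z_1,z_2$ contains exactly one of $a,w,b$. If $w$ is in the bottom block it comes last there, and if it is in the top block it comes first. The possibilities are:

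| Middle block | Orders of the outer blocks | Middle orders with $x$ first, second, third |
|---|---|---|
| $x,y,w$ | $A_0=e(R)^2$ | $2,2,2$ |
| $x,y,a$ | $A_1=e(R)\,e(R-a)$ | $0,1,2$ |
| $x,y,b$ | $A_2=e(R)\,e(R-b)$ | $2,1,0$ |

Therefore
$$\begin{aligned}N(d+3)^2-N(d+2)N(d+4)&=(2A_0+A_1+A_2)^2-(2A_0+2A_2)(2A_0+2A_1)\\&=(A_1-A_2)^2.\end{aligned}$$
This vanishes exactly when $f(z)=0$. ∎
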